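\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{remark}[lemma]{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\K}{\mathbb K}
\newcommand{\R}{\mathbb R}
\newcommand{\Ft}{\mathbb F_2}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\wtN}{\widetilde N}
\newcommand{\tr}{\operatorname{tr}}
\numberwithin{equation}{section}

\begin{document}
\title[Reducing families of operators globally]{Reducing analytic families of operators globally by blowings-up}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A real analytic normal operator on a vector bundle is known to admit local analytic reducing frames after blowings-up of the base. We determine exactly when one global frame can be obtained, and we do not assume normality.

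Local frames exist after blowings-up if and only if the operator is generically diagonalizable with locally bounded spectral projections. A global frame exists after blowings-up if and only if, in addition, the eigenvalues have no monodromy and the Stiefel--Whitney classes of the characteristic bundles vanish. The same classes decide when two such operators with equal characteristic polynomials become conjugate. In rank $n$, both obstructions can be removed by an unramified covering of degree dividing $2^nn!$, and this bound is optimal.
\end{abstract}
\maketitle

\section{Introduction}

Consider a real analytic family of operators of $\K^n$, where $\K=\R$ or $\C$, parameterized by a connected manifold $N$. More generally, consider an analytic endomorphism $L$ of a $\K$-vector bundle $F$ of rank $n$ over $N$. If we may blow up $N$, can we reduce $L$ in one analytic frame defined over the whole parameter space? Here a matrix is called \emph{reduced} if it is diagonal or, when $\K=\R$, block diagonal with blocks of size one and blocks $\left(\begin{smallmatrix}a&-b\\ b&a\end{smallmatrix}\right)$.

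Rellich diagonalized analytic curves of self-adjoint matrices \cite{Rel}. With several parameters blowings-up are needed. Kurdyka and Paunescu showed that they yield local analytic reducing frames for symmetric and anti-symmetric families \cite{KP}, and Rainer treated quasianalytic normal families \cite{Rai1,Rai2}. Grandjean proved the result for normal operators on real and complex bundles by a method which bypasses the eigenvalues \cite[Theorem 9.1]{Gra}. Parusi\'nski and Rond then showed that it suffices to make the generalized discriminant normal crossing \cite{PR}; see \cite{Aub} for a recent application.

All these theorems assume normality, and their frames are local on the blown-up manifold. Parusi\'nski and Rond also consider a global situation over simply connected open sets, and they pose the search for a general global theorem as an open problem \cite[Introduction]{PR}. Over a fixed base, obstructions to global diagonalization with simple spectrum are studied in \cite{GP,FP,CRSV}. For the space of all Hermitian matrices, Zhu obtains global eigenline bundles on a manifold with corners, and observes that the corresponding projective resolution does not provide them \cite{Zhu}.

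\medskip\noindent
{\bf Observations.} \emph{1) A local reducing frame bounds the spectral projections, and such bounds descend along proper surjective mappings.}

\emph{2) Blowings-up can trivialize a non-trivial vector bundle. They cannot trivialize a non-trivial covering, nor kill a cohomology class with coefficients in $\Ft$.}

\medskip
We show that these observations account for all the obstructions.

A \emph{modification} is a locally finite composition of blowings-up with smooth centers (see Section \ref{s:prel}). The \emph{discriminant locus} $D_L$ is the set where the number of distinct complex eigenvalues is not maximal. We call $L$ \emph{tame} if $L(x)$ is diagonalizable over $\C$ for $x\notin D_L$, and its spectral projections are bounded on $A\setminus D_L$ for every compact $A\subset N$. Normal operators are tame. We call $L$ \emph{locally reducible} if it is reduced in some analytic frame near each point.

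\medskip\noindent
{\bf Theorem \ref{t:local}} (abridged){\bf.} \emph{An operator becomes locally reducible after a modification if and only if it is tame.}

\medskip
The germs of the analytic eigenvalues of a locally reducible operator form a finite covering $\Sigma_L$ of the base, the \emph{spectral covering}. The characteristic spaces form a vector bundle $E_L$ over $\Sigma_L$, or over its quotient by complex conjugation if $\K=\R$. Let $w(L)$ be the total Stiefel--Whitney class of the real bundle underlying $E_L$. Our main result follows.

\medskip\noindent
{\bf Theorem \ref{t:global}.} \emph{An operator $L$ is reduced in a global analytic frame after some modification of $N$ if and only if}
\begin{itemize}
\item[(a)] \emph{$L$ is tame,}
\end{itemize}
\emph{and, for one (equivalently, every) modification $\sigma$ such that $\sigma^*L$ is locally reducible,}
\begin{itemize}
\item[(b)] \emph{the spectral covering of $\sigma^*L$ is trivial;}
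\item[(c)] $w(\sigma^*L)=1$.
\end{itemize}
\emph{If $L$ is normal, then \emph{(a)} is automatic and the frame can be chosen orthonormal.}

\medskip
The manifold need not be compact, and the multiplicities are arbitrary. We deduce this from a classification up to conjugation (Theorem \ref{t:conj}). When (b) or (c) fails, a covering suffices.

\medskip\noindent
{\bf Theorem \ref{t:cover}} (abridged){\bf.} \emph{Every tame operator of rank $n$ is reduced in a global analytic frame after a modification followed by an unramified covering of degree dividing $2^nn!$. The bound is optimal for each $n$ and each $\K$.}

\medskip
Together these theorems give an answer to the problem of Parusi\'nski and Rond in the real analytic category. We do not treat the Nash and quasianalytic categories.

\medskip\noindent
{\bf Example.} For $x\in\R^u$, $u\ge2$, let $L(x)=(xx^T)\otimes I_m$ act on $\R^u\otimes\R^m$. Its eigenvalues are $|x|^2$ and $0$. Blowing up the origin makes $L$ locally reducible. The new base retracts onto $\R P^{u-1}$, and the eigenbundles are $\ell^{\oplus m}$ and $(\ell^\perp)^{\oplus m}$, where $\ell$ is the tautological line bundle. Their classes are $(1+t)^{\pm m}\in\Ft[t]/(t^u)$. So a global frame exists after blowings-up exactly when $m$ is divisible by a power of two which is at least $u$.

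\smallskip\noindent
{\bf Remarks about the example.} \emph{The case $u=2$, $m=1$ is \cite[Example 6.1]{KP}, revisited in \cite{Gra}; no modification gives it a global frame. For $u=10$, $m=16$, the bundle $\ell^{\oplus16}$ is not even stably trivial \cite{Ada}, yet further blowings-up produce a global orthonormal frame of eigenvectors. The same divisibility condition appears in Pfister's rational composition formulas for sums of squares \cite{Pfi}.}

\medskip
The heart of the proof is Lemma \ref{l:main}: a real vector bundle whose top Stiefel--Whitney class vanishes has a nowhere zero section after a modification. By bordism theory and algebraic approximation, the vanishing of this class gives such a section over an algebraic mapping of odd degree. The inequalities $1\le|v|^2\le4$ can be encoded by two quadratic forms, and common zeros of two quadratic forms descend along field extensions of odd degree. This gives a rational section bounded above and below, which blowings-up make analytic.

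Several ingredients come from elsewhere. The descent of common zeros is a known consequence of theorems of Amer, Brumer and Springer. Kucharz has used algebraic bordism to construct continuous rational mappings into spheres \cite{Kuc}, and the study of real bundles through blowings-up is in the spirit of \cite{KK}. Boundedness of spectral projections is a familiar condition for strongly hyperbolic systems \cite[Appendix A]{Met}.

Sections \ref{s:prel} and \ref{s:about} set up modifications and the spectral invariants. Section \ref{s:local} settles the local question. Sections \ref{s:quad} and \ref{s:main} prove the Main Lemma, and Section \ref{s:bundles} applies it to vector bundles. Section \ref{s:global} contains the global theorems, and Section \ref{s:cover} deals with coverings.

\section{Preliminaries on blowings-up}\label{s:prel}

$\bullet$ Manifolds, bundles and operators are real analytic unless otherwise stated. Manifolds are Hausdorff and second countable, and $N$ is connected. Homology and cohomology have coefficients in $\Ft$. ``Orthonormal'' means unitary when $\K=\C$.

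\smallskip\noindent
$\bullet$ We use the standard consequences of Grauert's embedding theorem \cite{Grt}. Bundles carry analytic metrics. Continuous mappings and sections can be approximated by analytic ones in the Whitney topology. In particular, topologically isomorphic analytic bundles are analytically isomorphic.

\smallskip\noindent
$\bullet$ A \emph{modification} of a manifold $M$ is a proper analytic mapping $\sigma:\widetilde M\to M$ which, over each relatively compact open subset, is a finite composition of blowings-up with closed, smooth, nowhere dense centers. A composition of two modifications is a modification. So is the base change of a modification to a finite covering of $M$. Preimages of closed nowhere dense sets under modifications are nowhere dense.

When we say ``after a modification of $N$'', we pull back all the data, including coverings of $N$ and bundles over them, and we keep their names.

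\smallskip\noindent
$\bullet$ A function is \emph{normal crossing} if it is locally a monomial times a unit in suitable coordinates. A center is \emph{geometrically admissible} if it is smooth and has normal crossings with the exceptional divisor already created.

\begin{theorem}[\cite{Hir,BM,Wlo}]\label{t:res}
Let $\mathcal I$ be a coherent ideal on $M$ with nowhere dense zero set. There is a modification $\sigma$, with geometrically admissible centers lying over this zero set, such that $\sigma^*\mathcal I$ is locally generated by a normal crossing function.
\end{theorem}

\begin{lemma}\label{l:top}
A modification $\sigma:\widetilde M\to M$ is surjective, bijective on connected components, and injective on cohomology. A finite covering of $M$ is trivial if and only if its pull-back is trivial.
\end{lemma}
\begin{proof}
A blowing-up is closed and surjective with connected fibers, so preimages of connected sets are connected. Hence $\sigma$ too is closed and surjective with connected fibers, and it is bijective on components. Apply this to the base change of $\sigma$ to a covering. Since a $d$-sheeted covering of a connected manifold is trivial exactly when it has $d$ components, the last assertion follows.

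The mapping $\sigma$ is proper and is an isomorphism over a dense open set. Thus $\sigma_*[\widetilde M]=[M]$ in Borel--Moore homology. Injectivity follows from $\sigma_*(\sigma^*c\cap[\widetilde M])=c\cap[M]$ and Poincar\'e duality.
\end{proof}

\begin{lemma}\label{l:refine}
Let $\sigma_0,\sigma_1$ be modifications of $N$, and let $U\subset N$ be open and relatively compact. There are a modification $\tau:M\to\sigma_0^{-1}(U)$ and an analytic mapping $\rho:M\to\sigma_1^{-1}(U)$ with $\sigma_0\tau=\sigma_1\rho$.
\end{lemma}
\begin{proof}
Over $U$, write $\sigma_1$ as $U_m\to\dots\to U_0=U$, with centers $C_i\subset U_i$. Suppose that, for a modification $\tau_i$ of $\sigma_0^{-1}(U)$, the mapping $\sigma_0\tau_i$ lifts to a mapping $\rho_i$ into $U_i$. The image of $C_i$ in $U$ is closed and nowhere dense, so $\rho_i^{-1}(C_i)$ is nowhere dense. Apply Theorem \ref{t:res} to the pull-back of the ideal of $C_i$. The universal property of blowing-up then gives a lift to $U_{i+1}$.
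\end{proof}

\begin{lemma}\label{l:div}
\emph{(i)} Let $h$ be a normal crossing function and $a$ an analytic section of a bundle. If $|a|\le C|h|$ locally, then $a/h$ extends analytically.

\emph{(ii)} Let $T\to N$ be a connected finite covering, and let $a\not\equiv0$ be an analytic section of a real bundle $E$ over $T$. After a modification of $N$, the section $a$ is locally a monomial times a nowhere zero section. In particular $E$ then has an analytic line sub-bundle.
\end{lemma}
\begin{proof}
(i) Locally we may take $h=x^\alpha$. If $\alpha_i>0$, then $a$ vanishes on $\{x_i=0\}$, so $x_i$ divides $a$. Divide $a$ and $h$ by $x_i$, and repeat.

(ii) Let $h(x)$ be the product of the $|a(t)|^2$ over the points $t$ above $x$. This is an analytic function on $N$, not identically zero. Make it normal crossing by Theorem \ref{t:res}. On each local sheet $|a|^2$ divides $h$, so it is a monomial times a unit. The exponents are even, since $|a|^2\ge0$. By (i), $a=x^\alpha a'$ with $a'$ nowhere zero. The lines $\R a'$ coincide with $\R a$ on a dense set, so they glue.
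\end{proof}

\section{About locally reducible operators}\label{s:about}

Let $L$ be an operator on $F$. Put $F_\C=F$ if $\K=\C$, and $F_\C=F\otimes\C$ if $\K=\R$. Let $s$ be the maximal number of distinct complex eigenvalues of $L(x)$, and set
\[
H=(\tr L^{i+j})_{0\le i,j<s},\qquad \Delta_L=\det H .
\]
If $L(x)$ has $s$ distinct eigenvalues $\lambda_j$, of multiplicities $m_j$, then the Vandermonde formula gives $\Delta_L(x)=\prod m_j\prod_{i<j}(\lambda_i-\lambda_j)^2$. If it has fewer, then $\Delta_L(x)=0$. So $D_L=\Delta_L^{-1}(0)$, and this set is nowhere dense.

\medskip
Suppose that $L$ is locally reducible. Over a small connected open set, diagonalize $L$ on $F_\C$ and group the diagonal entries which are identically equal. This gives
\begin{equation}\label{e:dec}
L=\sum_{j=1}^s\lambda_j\Pi_j,\qquad \Pi_i\Pi_j=\delta_{ij}\Pi_j,\qquad \sum_j\Pi_j=I,
\end{equation}
with distinct analytic functions $\lambda_j$ and non-zero analytic projections $\Pi_j$. Outside $D_L$ these are the eigenvalues and the spectral projections. Hence \eqref{e:dec} is unique up to order. If $\K=\R$, conjugation therefore permutes the pairs $(\lambda_j,\Pi_j)$.

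The germs of the $\lambda_j$ form the $s$-sheeted \emph{spectral covering} $\Sigma_L\to N$. The $s$ germs at a point are distinct even where their values coincide. Let $S_L=\Sigma_L$ if $\K=\C$, and let $S_L$ be the quotient of $\Sigma_L$ by conjugation if $\K=\R$. It is again a finite covering of $N$.

We define the \emph{characteristic bundle} $E_L$ over $S_L$, and a bundle of fields $\cD$ acting on it. On each component of $S_L$ one of three cases occurs.
\begin{enumerate}
\item $\K=\C$. The fiber of $E_L$ is the image of $\Pi_j$, and $\cD=\C$.
\item $\K=\R$ and the germs are real. The fiber is the image of $\Pi_j$ in $F$, and $\cD=\R$.
\item $\K=\R$ and the germs are not real. The fiber is the image of $\Pi_j+\overline\Pi_j$ in $F$. The bundle $\cD$ consists of the pairs $(\lambda_j,z)$, $z\in\C$, modulo simultaneous conjugation. Such a pair acts by $z\Pi_j+\bar z\overline\Pi_j$.
\end{enumerate}
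The fiber $F_x$ is the direct sum of the fibers of $E_L$ above $x$, and $L$ acts on $E_L$ as multiplication by a section of $\cD$. The coverings $\Sigma_L$ and $S_L$, the bundle $\cD$ and this section depend only on the characteristic polynomial of $L$. We put
\[
w(L)=w(E_L)\in H^*(S_L),
\]
regarding $E_L$ as a real bundle. All these objects commute with pull-back by an analytic mapping under which $D_L$ has nowhere dense preimage.

Operators $L$ on $F$ and $L'$ on $F'$ are \emph{conjugate} if $\Phi L=L'\Phi$ for an analytic bundle isomorphism $\Phi:F\to F'$ over $N$.

\begin{lemma}\label{l:conj}
Let $L,L'$ be locally reducible with the same characteristic polynomial. They are conjugate if and only if $E_L$ and $E_{L'}$ are isomorphic bundles of $\cD$-modules. If both operators are normal, the conjugation can be chosen isometric.
\end{lemma}
\begin{proof}
A conjugation satisfies $\Phi\Pi_j=\Pi_j'\Phi$ outside $D_L$, hence everywhere. So it induces a $\cD$-linear isomorphism. Conversely, given such an isomorphism, its direct sum over the sheets is a conjugation.

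For normal operators the $\Pi_j$ and $\Pi'_j$ are self-adjoint. Then $\Phi^*\Phi$ commutes with each $\Pi_j$, hence with $L$, and $\Phi(\Phi^*\Phi)^{-1/2}$ is an analytic isometric conjugation.
\end{proof}

\begin{remark}\label{r:ortho}
A reduced matrix is normal, and a reducing frame is a conjugation with such a matrix. So if a normal operator has a reducing frame over some open set, it has an orthonormal one over the same set.
\end{remark}

\begin{lemma}\label{l:inv}
Let $L,L'$ have the same characteristic polynomial. Each of the properties
\[
\Sigma_{\sigma^*L}\text{ is trivial},\qquad w(\sigma^*L)=1,\qquad w(\sigma^*L)=w(\sigma^*L')
\]
is independent of the modification $\sigma$, among those which make the operators involved locally reducible.
\end{lemma}
\begin{proof}
Suppose that the property holds for $\sigma_1$, and let $\sigma_0$ be another such modification. Take $U,\tau,\rho$ as in Lemma \ref{l:refine}. The preimage of $D_L$ in $M$ is nowhere dense, so the property pulls back to $M$ along $\rho$. It descends to $\sigma_0^{-1}(U)$ by Lemma \ref{l:top}, applied to $\tau$ and to its base change to $S_{\sigma_0^*L}$.

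Now let $U$ exhaust $N$. Triviality of a covering is tested on loops. Vanishing of a cohomology class with field coefficients is tested on compact cycles. So the property holds for $\sigma_0$.
\end{proof}

\section{Local case}\label{s:local}

\begin{theorem}\label{t:local}
The following conditions on an operator $L$ are equivalent.
\begin{itemize}
\item[(i)] $L$ is tame.
\item[(ii)] $\sigma^*L$ is locally reducible for some modification $\sigma$.
\item[(iii)] For some proper continuous surjection $\tau:M\to N$, with $M$ locally compact Hausdorff, $\tau^*L$ is locally reduced in continuous frames.
\end{itemize}
If they hold, every modification making $|\Delta_L|^2$ normal crossing satisfies \emph{(ii)}. In particular the centers can be taken geometrically admissible and lying over $D_L$.
\end{theorem}
\begin{proof}
Clearly (ii) implies (iii). Assume (iii), and let $A\subset N$ be compact. Cover $\tau^{-1}(A)$ by finitely many compact sets carrying continuous diagonalizing frames of $\tau^*F_\C$. These frames and their dual frames are bounded. Every spectral projection is a sum of some of the $n$ rank one projections attached to such a frame. This gives (i).

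Assume (i). Tameness is preserved by modifications, and $\Delta_{\sigma^*L}=\Delta_L\circ\sigma$. So we suppose that $|\Delta_L|^2$ is normal crossing, and we show that $L$ is locally reducible.

For $x\notin D_L$, the algebra $\C[L(x)]$ has two bases: $I,L,\dots,L^{s-1}$, and the spectral projections $\Pi_1,\dots,\Pi_s$. The bilinear form $\tr(XY)$ is non-degenerate on it. Let $\cE_x$ be the projection of $\operatorname{End}(F_{\C,x})$ onto this algebra which is orthogonal for this form. Computing in each basis gives
\begin{equation}\label{e:exp}
\cE_x(X)=\sum_{0\le i,j<s}(H^{-1})_{ij}\tr(L^jX)\,L^i
=\sum_{j=1}^s\frac{\tr(\Pi_jX)}{\tr\Pi_j}\,\Pi_j .
\end{equation}
The first expression shows that $|\Delta_L|^2\cE$ extends analytically to $N$. The second shows that $\cE$ is bounded near every point of $N$. By Lemma \ref{l:div}(i), $\cE$ extends analytically to $N$.

Fix $y\in N$, and trivialize $F$ near $y$. By tameness there is a sequence $x_k\to y$ outside $D_L$ along which the spectral projections, suitably numbered, converge. Their limits $\Pi_1^0,\dots,\Pi_s^0$ are non-zero projections, with sum $I$ and pairwise zero products. Put
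\[
X=\sum_j j\,\Pi_j^0,\qquad B(x)=\cE_x(X).
\]
Then $B$ is analytic. Passing to the limit in \eqref{e:exp} gives $B(y)=X$, whose eigenvalues are $1,\dots,s$. For $x$ near $y$, the Riesz projections
\[
P_j(x)=\frac1{2\pi i}\int_{|z-j|=1/2}(z-B(x))^{-1}\,dz
\]
are analytic and non-zero, with sum $I$ and pairwise zero products. They are polynomials in $B(x)$, so for $x\notin D_L$ they lie in $\C[L(x)]\simeq\C^s$. Being $s$ in number, they are then the spectral projections of $L(x)$. By density,
\[
L=\sum_j\lambda_jP_j\quad\text{near }y,\qquad\text{with }\lambda_j=\frac{\tr(LP_j)}{\tr P_j}\text{ analytic}.
\]

If $\K=\C$, local frames of the images of the $P_j$ diagonalize $L$. If $\K=\R$, conjugation permutes the pairs $(\lambda_j,P_j)$. For a real $P_j$, take a real frame of its image. For a pair $P_j\ne\overline P_j$, take a frame $(e_\nu)$ of the image of $P_j$ and use the vectors $\operatorname{Re}e_\nu,-\operatorname{Im}e_\nu$. The resulting frame reduces $L$.
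\end{proof}

\begin{remark}
Tameness is strictly weaker than normality for some metric. The family $\left(\begin{smallmatrix}0&xy\\0&x^2+y^2\end{smallmatrix}\right)$ is tame, with eigenvectors $(1,0)$ and $(xy/(x^2+y^2),1)$. If it were normal for a continuous metric, then at the origin $(1,0)$ would be orthogonal to $(t,1)$ for all $|t|\le1/2$, which is impossible.
\end{remark}

\section{Some algebra of quadratic forms}\label{s:quad}

We need two classical theorems, over a field $K$ of characteristic zero.

\smallskip\noindent
{\bf Springer} (\cite{Spr}, \cite[Section 18]{EKM}). \emph{A quadratic form over $K$ with a non-trivial zero over a finite extension of odd degree has one over $K$.}

\smallskip\noindent
{\bf Amer--Brumer} (\cite{Ame,Bru}, \cite[17.14]{EKM}). \emph{Two quadratic forms $Q_1,Q_2$ on a finite-dimensional $K$-vector space have a common non-trivial zero if and only if $Q_1+tQ_2$ has a non-trivial zero over $K(t)$.}

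\smallskip
If $K'/K$ has odd degree, so has $K'(t)/K(t)$. Hence two quadratic forms over $K$ with a common non-trivial zero over $K'$ have one over $K$. For $v\in K^k$ we write $|v|^2=\sum v_i^2$.

\begin{lemma}\label{l:odd}
Let $K$ be a formally real field, $K'/K$ a finite extension of odd degree, and $V\subset K^k$ a subspace. Suppose that, for some $v'\in V\otimes K'$, both $|v'|^2-1$ and $4-|v'|^2$ are sums of squares in $K'$. Then, for some $v\in V$, both $|v|^2-1$ and $4-|v|^2$ are sums of squares in $K$.
\end{lemma}
\begin{proof}
For $p$ large, consider on $V\oplus K\oplus K^p\oplus K^p$ the forms
\[
Q_1=|v|^2-z^2-|\xi|^2,\qquad Q_2=|v|^2-4z^2+|\eta|^2 .
\]
By hypothesis they have a common zero over $K'$ with $z=1$. So they have a common non-trivial zero $(v,z,\xi,\eta)$ over $K$. Suppose $z=0$. Since $K$ is formally real, $Q_2=0$ forces $v=0$ and $\eta=0$, and then $Q_1=0$ forces $\xi=0$. This is a contradiction. Thus $z\ne0$, and $v/z$ is the required vector.
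\end{proof}

Let $G$ be the Grassmannian of $r$-planes in $\R^k$, viewed as the real algebraic set of orthogonal projections of rank $r$. Let $\gamma$ be its tautological bundle.

\begin{proposition}\label{p:alg}
Let $M,P$ be compact non-singular real algebraic sets of the same dimension, with $P$ connected. Let $g:M\to P$ and $\kappa:P\to G$ be regular mappings, where $g$ has degree $1$ modulo $2$. Suppose that $g^*\kappa^*\gamma$ has a nowhere zero continuous section. Then there are polynomial mappings $a:P\to\R^k$ and $b:P\to\R$, with $b\not\equiv0$, such that
\[
\kappa\, a=a\qquad\text{and}\qquad|b|\le|a|\le2|b|\qquad\text{on }P.
\]
\end{proposition}
\begin{proof}
The irreducible components of $M$ are disjoint, open and closed. One of them has odd degree over $P$, and we replace $M$ by it. Then $g$ is surjective and $P$ is irreducible, so $K'=\R(M)$ is a finite extension of the formally real field $K=\R(P)$.

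Let $\mu\in K[Z]$ be the minimal polynomial of a primitive element of $K'$. For $x$ outside a proper algebraic subset of $P$, the specialization $\mu_x$ is separable and its real roots are in bijection with $g^{-1}(x)$. When $x$ is also a regular value of $g$, their number is odd. Hence $[K':K]=\deg\mu$ is odd.

Rescale the given section to have constant norm $3/2$. Approximate it uniformly by a polynomial mapping $M\to\R^k$, and apply the projection $\kappa\circ g$. We obtain a regular section $v'$ with $1<|v'|<2$ on $M$. By Artin's theorem \cite[Section 6.1]{BCR}, $|v'|^2-1$ and $4-|v'|^2$ are sums of squares in $K'$.

Apply Lemma \ref{l:odd} to $V=\ker(\kappa-I)\subset K^k$. Write the resulting vector as $v=a/b$ with $a,b$ polynomial. The required relations hold on a non-empty Zariski open subset of $P$. This subset is dense in the Euclidean topology because $P$ is non-singular, so they hold on $P$.
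\end{proof}

\section{The Main Lemma}\label{s:main}

We quote two more results. Bordism always means unoriented bordism.

\smallskip\noindent
{\bf Thom, Conner--Floyd} (\cite{Tho}, \cite[Section 17]{CF}). \emph{Let $X$ be a finite complex. Every class of $H_*(X)$ is the image of the fundamental class of a closed smooth manifold. A family of such representatives which spans $H_*(X)$ generates the bordism of $X$ as a module over the bordism ring.}

In particular, a mapping between finite complexes which is surjective in homology is surjective in bordism.

\smallskip\noindent
{\bf Algebraic approximation} (\cite{BT}, \cite[Lemma 2.7.1 and Theorem 2.8.4]{AK}). \emph{Let $f:M\to Z$ be a continuous mapping from a closed smooth manifold to a non-singular real algebraic set. Suppose that $f$ is bordant to a regular mapping from a compact non-singular real algebraic set. Then $M$ can be identified with a non-singular real algebraic set in such a way that $f$ is homotopic to a regular mapping. The hypothesis always holds when $Z$ is a Grassmannian.}

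\begin{lemma}[Main Lemma]\label{l:main}
Let $T\to N$ be a connected finite covering, and let $E$ be a real bundle of rank $r\ge1$ over $T$. Then $E$ has a nowhere zero analytic section after some modification of $N$ if and only if $w_r(E)=0$.
\end{lemma}
\begin{proof}
Necessity follows from Lemma \ref{l:top}. Assume that $w_r(E)=0$.

\smallskip\noindent
\emph{Step 1: a compact algebraic model.} For $k$ large, $E$ is induced from $\gamma$ by a continuous mapping $f_0:T\to G$. Let $B$ be the homotopy fiber of the mapping $G\to K(\Ft,r)$ which represents $w_r(\gamma)$. Then $f_0$ lifts to $B$, and $w_r(\gamma)$ vanishes on $B$.

The space $B$ has a CW model with finite skeleta. Indeed, the standard simplicial path fibration over $K(\Ft,r)$ has finitely many simplices in each dimension, and so does its pull-back to a triangulation of $G$. Since $T$ is finite-dimensional, the lift of $f_0$ deforms into a connected finite subcomplex $B_0$.

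Replace $B_0$ by a homotopy equivalent compact smooth manifold with non-empty boundary, namely a regular neighborhood in a Euclidean space. Its double $P$ is closed and connected, and retracts onto it. We obtain continuous mappings
\[
T\xrightarrow{\ f\ }P\xrightarrow{\ \kappa\ }G,\qquad \kappa f\simeq f_0,\qquad w_r(\kappa^*\gamma)=0 .
\]
By algebraic approximation we may assume that $P$ is a non-singular real algebraic set and that $\kappa$ is regular.

\smallskip\noindent
\emph{Step 2: a section in odd degree.} Let $Y\to P$ be the unit sphere bundle of $\kappa^*\gamma$. Since $w_r(\kappa^*\gamma)=0$, the Gysin sequence shows that $H_*(Y)\to H_*(P)$ is surjective. So $Y\to P$ is surjective in bordism. Therefore the identity of $P$ is bordant to a mapping $g:M\to P$ which factors through $Y$, where $M$ is a closed smooth manifold. This mapping has degree $1$ modulo $2$, and $g^*\kappa^*\gamma$ has a nowhere zero continuous section.

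These two properties depend only on the homotopy class of $g$. Since the identity of $P$ is regular, algebraic approximation allows us to assume that $M$ is a non-singular real algebraic set and that $g$ is regular. Proposition \ref{p:alg} now provides $a$ and $b$.

\smallskip\noindent
\emph{Step 3: back to $T$.} As $P$ is connected, we can deform $f$ so that it takes a value outside $b^{-1}(0)$. By approximation we can also take $f$ analytic. Then $E$ is analytically isomorphic to $f^*\kappa^*\gamma$. The analytic section $a\circ f$ and the analytic function $b\circ f\not\equiv0$ satisfy
\[
|b\circ f|\le|a\circ f|\le2|b\circ f| .
\]
By Lemma \ref{l:div}(ii), applied to the trivial line bundle, a modification of $N$ makes $b\circ f$ normal crossing. By Lemma \ref{l:div}(i), the quotient $(a\circ f)/(b\circ f)$ is then analytic. By continuity its norm is at least $1$ everywhere.
\end{proof}

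\section{Vector bundles}\label{s:bundles}

In this section $T\to N$ is a connected finite covering, and $\cD$ is a bundle of $\R$-algebras over $T$ with fiber $\R$ or $\C$. Tensor products, ranks and characteristic classes are taken over $\R$.

\begin{theorem}\label{t:bundles}
Let $E,E'$ be bundles of $\cD$-modules over $T$ of the same rank $r$.
\begin{itemize}
\item[(i)] After a modification of $N$, we have $E=\bigoplus_i\cD\otimes\ell_i$ for some real line sub-bundles $\ell_i$.
\item[(ii)] $E$ and $E'$ become isomorphic after a modification of $N$ if and only if $w(E)=w(E')$.
\end{itemize}
\end{theorem}
\begin{proof}
Every sub-bundle of $\cD$-modules has a complement. Indeed, when the fiber of $\cD$ is $\C$, the local sections $J$ of $\cD$ with $J^2=-1$ are unique up to sign. We may then take orthogonal complements for the metric $\langle\cdot,\cdot\rangle+\langle J\cdot,J\cdot\rangle$.

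We argue by induction on $r$, the case $r=0$ being trivial. Choose an analytic section of $E$ which is not identically zero. By Lemma \ref{l:div}(ii), after a modification $E$ contains a real line bundle $\ell$. The fibers of $\cD$ are fields, so $\cD\otimes\ell\to E$ is injective. Thus
\[
E=(\cD\otimes\ell)\oplus E_1 ,
\]
and (i) follows by induction.

The condition in (ii) is necessary by Lemma \ref{l:top}. Assume that it holds. The bundle $E\otimes\ell^\vee$ has a nowhere zero section, so
\[
w_r(E'\otimes\ell^\vee)=\sum_{i=0}^rw_i(E')\,w_1(\ell)^{r-i}=w_r(E\otimes\ell^\vee)=0 .
\]
By the Main Lemma, $\ell$ embeds in $E'$ after a further modification. Hence $E'\simeq(\cD\otimes\ell)\oplus E_1'$. The class $w(\cD\otimes\ell)$ is invertible, so $w(E_1)=w(E_1')$. The induction hypothesis applies to $E_1$ and $E_1'$.
\end{proof}

In particular, up to modifications, real vector bundles over $N$ are classified by their rank and their Stiefel--Whitney classes. Complex vector bundles are classified by their rank and their Chern classes modulo $2$.

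\section{Global case}\label{s:global}

Two tame operators with the same characteristic polynomial have the same function $\Delta_L$. By Theorem \ref{t:local}, one modification makes both locally reducible.

\begin{theorem}\label{t:conj}
Let $L,L'$ be tame operators over $N$ with the same characteristic polynomial. Let $\sigma$ be any modification making both locally reducible. Then $L$ and $L'$ become conjugate after some modification of $N$ if and only if $w(\sigma^*L)=w(\sigma^*L')$. If they are normal, the conjugation can be chosen isometric.
\end{theorem}
\begin{proof}
Suppose that they are conjugate after a modification $\sigma_1$. Composing $\sigma_1$ with a further modification, we may assume that $\sigma_1^*L$ and $\sigma_1^*L'$ are locally reducible. Lemma \ref{l:conj} gives $w(\sigma_1^*L)=w(\sigma_1^*L')$, and Lemma \ref{l:inv} gives the same equality for $\sigma$.

Conversely, replace $N$ by the source of $\sigma$. The covering $S_L=S_{L'}$ has finitely many components. On each of them $E_L$ and $E_{L'}$ have the same rank, which is determined by the multiplicity of the corresponding root of the characteristic polynomial. Apply Theorem \ref{t:bundles}(ii) to each component in turn. After these modifications $E_L\simeq E_{L'}$ as bundles of $\cD$-modules, and Lemma \ref{l:conj} concludes.
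\end{proof}

\begin{theorem}\label{t:global}
An operator $L$ is reduced in a global analytic frame after some modification of $N$ if and only if
\begin{itemize}
\item[(a)] $L$ is tame,
\end{itemize}
and, for one (equivalently, every) modification $\sigma$ such that $\sigma^*L$ is locally reducible,
\begin{itemize}
\item[(b)] the spectral covering of $\sigma^*L$ is trivial;
\item[(c)] $w(\sigma^*L)=1$.
\end{itemize}
If $L$ is normal, then \emph{(a)} is automatic and the frame can be chosen orthonormal.
\end{theorem}
\begin{proof}
Conditions (b) and (c) do not depend on $\sigma$, by Lemma \ref{l:inv}.

Suppose that $\sigma^*L$ is reduced in a global frame. Then (a) holds by Theorem \ref{t:local}. The eigenvalues are global analytic functions, which gives (b). Over each sheet, the characteristic bundle is spanned over $\K$ by some of the vectors of the frame. So it is trivial, which gives (c).

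Conversely, assume (a), (b) and (c). By (b), the eigenvalues of $\sigma^*L$ are global analytic functions on the source $\wtN$ of $\sigma$. If $\K=\R$, the non-real ones come in conjugate pairs with equal multiplicities. Form the reduced matrix $L'$ having these eigenvalues with these multiplicities, and let it act on $\wtN\times\K^n$. Then $w(L')=1=w(\sigma^*L)$. By Theorem \ref{t:conj}, $L'$ and $\sigma^*L$ are conjugate after a modification of $\wtN$. The image of the standard frame is the required frame.

Orthogonal projections have norm at most one, so a normal operator is tame. Remark \ref{r:ortho} gives the orthonormal frame.
\end{proof}

\begin{remark}
In contrast with Theorem \ref{t:local}, the centers cannot always be taken over $D_L$. Let $L(x)$ be the orthogonal projection of $\R^3$ onto $T_xS^2$, for $x\in S^2$. Then $D_L$ is empty and \emph{(a)}, \emph{(b)}, \emph{(c)} hold. But $TS^2$ is not trivial, so some blowing-up is needed.
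\end{remark}

\section{Finite coverings}\label{s:cover}

\begin{theorem}\label{t:cover}
\emph{(i)} Let $L$ be a tame operator of rank $n$. There are a modification $\sigma:\wtN\to N$ and a connected unramified covering $p:\widehat N\to\wtN$, of degree dividing $2^nn!$, such that $(\sigma p)^*L$ is reduced in a global analytic frame. If $L$ is normal, the frame can be chosen orthonormal.

\emph{(ii)} For each $n\ge1$ and each $\K$, there is a self-adjoint operator of rank $n$ for which every such covering $p$ has degree at least $2^nn!$, whatever the modification $\sigma$.
\end{theorem}
\begin{proof}
(i) Apply Theorem \ref{t:local}, and then Theorem \ref{t:bundles}(i) on each component of $S_L$. Each fiber of $F$ is now a direct sum of invariant subspaces $\cD\otimes\ell_i$, which locally vary analytically. Among them there are $n_1$ lines over $\K$, and $n_2$ real planes coming from case (3) of Section \ref{s:about}, where $n_1+2n_2=n$. Each plane has two complex structures $\pm J$ given by $\cD$.

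Order the lines, and order the planes. Choose a unit vector $e$ in each $\ell_i$, and one of the two structures $J$ on each plane. Taking $e$ in each line and $(e,Je)$ in each plane gives a reducing basis. These choices form a principal covering with group
\[
\big((\mathbb Z/2)^{n_1}\rtimes\mathfrak S_{n_1}\big)\times\big((\mathbb Z/2)^{2n_2}\rtimes\mathfrak S_{n_2}\big),
\]
whose order $2^nn_1!\,n_2!$ divides $2^nn!$. Let $\widehat N$ be a connected component. Its degree divides this order, and it carries a tautological analytic reducing frame. For normal $L$, use Remark \ref{r:ortho}.

\smallskip
(ii) Let $k=n+4^n$, and let $Y$ be the manifold of ordered $n$-tuples $(\Lambda_1,\dots,\Lambda_n)$ of pairwise orthogonal lines in $\K^k$. Put $\epsilon=\dim_\R\K$ and $\theta_i=w_\epsilon(\Lambda_i)$. The manifold $Y$ is the quotient of a $(4^n-1)$-connected Stiefel manifold by the group $O(1)^n$ or $U(1)^n$. So $Y$ is connected, and $H^*(Y)$ coincides with the polynomial ring $\Ft[\theta_1,\dots,\theta_n]$ in degrees less than $4^n$.

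The group $\mathfrak S_n$ acts freely on $N'=\R^n\times Y$ by permuting both factors. Let $N=N'/\mathfrak S_n$. Let $F$ have fiber $\bigoplus\Lambda_i$, and let $L$ act on $\Lambda_i$ by the coordinate $t_i$ of $\R^n$. This operator is self-adjoint and locally reducible, and $N'\to N$ is the covering of orderings of its $n$ eigenvalue germs.

Let $\sigma$ and $p$ give a global reducing frame. The eigenvalues are real, so the frame diagonalizes the operator, and it orders the eigenvalue germs. Hence $p$ factors through $\wtN'=N'\times_N\wtN$, which is connected by Lemma \ref{l:top}. We get a covering $p':\widehat N\to\wtN'$ of degree $d=\deg p/n!$, and each $p'^*\Lambda_i$ is trivial. We must show that $d\ge2^n$.

Let $W$ be the real bundle of rank $d$ over $\wtN'$ whose fiber is the space of functions on the fiber of $p'$. For $I\subset\{1,\dots,n\}$, let $\Lambda_I$ be the tensor product over $\K$ of the $\Lambda_i$ with $i\in I$. Its top class is $\theta_I=\sum_{i\in I}\theta_i$. A nowhere zero section of the trivial bundle $p'^*\Lambda_I$ defines a nowhere zero section of $\Lambda_I\otimes_\R W$. So the top class of the latter bundle vanishes. By the splitting principle this reads
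\[
\sum_{j=0}^d w_j(W)^\epsilon\,\theta_I^{\,d-j}=0\qquad\text{in }H^*(\wtN').
\]
Thus all $2^n$ classes $\theta_I$ are roots of one monic polynomial of degree $d$ over the commutative ring $H^*(\wtN')$.

Suppose that $d<2^n$. Then the Vandermonde matrix of the $\theta_I$, of size $2^n$, annihilates a vector with one entry equal to $1$. Multiplying by the adjugate matrix gives
\[
\prod_{\{I,I'\},\ I\ne I'}(\theta_I+\theta_{I'})=0 .
\]
By Lemma \ref{l:top}, this relation already holds in $H^*(N')=H^*(Y)$. But the product is a non-zero polynomial in the $\theta_i$, of cohomological degree $\epsilon\binom{2^n}{2}<4^n$. This is a contradiction.
\end{proof}

\begin{thebibliography}{CRSV}
\bibitem[Ada]{Ada} J. F. Adams, \emph{Vector fields on spheres}, Ann. of Math. 75 (1962).
\bibitem[AK]{AK} S. Akbulut and H. King, \emph{Topology of real algebraic sets}, MSRI Publ. 25, Springer, 1992.
\bibitem[Ame]{Ame} M. Amer, \emph{Quadratische Formen \"uber Funktionenk\"orpern}, Dissertation, Mainz, 1976.
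\bibitem[Aub]{Aub} H. Aubertin, \emph{On the size of the defect set of an analytic matrix field}, arXiv:2611.16660.
\bibitem[BT]{BT} R. Benedetti and A. Tognoli, \emph{On real algebraic vector bundles}, Bull. Sci. Math. 104 (1980).
\bibitem[BM]{BM} E. Bierstone and P. Milman, \emph{Canonical desingularization in characteristic zero by blowing up the maximum strata of a local invariant}, Invent. Math. 128 (1997).
\bibitem[BCR]{BCR} J. Bochnak, M. Coste and M.-F. Roy, \emph{Real algebraic geometry}, Springer, 1998.
\bibitem[Bru]{Bru} A. Brumer, \emph{Remarques sur les couples de formes quadratiques}, C. R. Acad. Sci. Paris 286 (1978).
\bibitem[CRSV]{CRSV} M. Capoferri, G. Rozenblum, N. Saveliev and D. Vassiliev, \emph{Topological obstructions to the diagonalisation of pseudodifferential systems}, arXiv:2203.16957.
\bibitem[CF]{CF} P. E. Conner and E. E. Floyd, \emph{Differentiable periodic maps}, Springer, 1964.
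\bibitem[EKM]{EKM} R. Elman, N. Karpenko and A. Merkurjev, \emph{The algebraic and geometric theory of quadratic forms}, AMS Colloq. Publ. 56, 2008.
\bibitem[FP]{FP} G. Friedman and E. Park, \emph{Unitary equivalence of normal matrices over topological spaces}, J. Topol. Anal. 8 (2016).
\bibitem[Gra]{Gra} V. Grandjean, \emph{Re-parameterizing and reducing families of normal operators}, arXiv:1710.02884.
\bibitem[Grt]{Grt} H. Grauert, \emph{On Levi's problem and the imbedding of real-analytic manifolds}, Ann. of Math. 68 (1958).
\bibitem[GP]{GP} K. Grove and G. K. Pedersen, \emph{Diagonalizing matrices over $C(X)$}, J. Funct. Anal. 59 (1984).
\bibitem[Hir]{Hir} H. Hironaka, \emph{Resolution of singularities of an algebraic variety over a field of characteristic zero}, Ann. of Math. 79 (1964).
\bibitem[Kuc]{Kuc} W. Kucharz, \emph{Continuous rational maps into spheres}, arXiv:1403.5127.
\bibitem[KK]{KK} W. Kucharz and K. Kurdyka, \emph{Stratified-algebraic vector bundles}, arXiv:1308.4376.
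\bibitem[KP]{KP} K. Kurdyka and L. Paunescu, \emph{Hyperbolic polynomials and multiparameter real-analytic perturbation theory}, Duke Math. J. 141 (2008).
\bibitem[Met]{Met} G. M\'etivier, \emph{$L^2$ well posed Cauchy problems and symmetrizability of first order systems}, arXiv:1310.4760.
\bibitem[PR]{PR} A. Parusi\'nski and G. Rond, \emph{Multiparameter perturbation theory of matrices and linear operators}, Trans. Amer. Math. Soc. 373 (2020).
\bibitem[Pfi]{Pfi} A. Pfister, \emph{Multiplikative quadratische Formen}, Arch. Math. 16 (1965).
\bibitem[Rai1]{Rai1} A. Rainer, \emph{Quasianalytic multiparameter perturbation of polynomials and normal matrices}, Trans. Amer. Math. Soc. 363 (2011).
\bibitem[Rai2]{Rai2} A. Rainer, \emph{Perturbation theory for normal operators}, Trans. Amer. Math. Soc. 365 (2013).
\bibitem[Rel]{Rel} F. Rellich, \emph{St\"orungstheorie der Spektralzerlegung I}, Math. Ann. 113 (1937).
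\bibitem[Spr]{Spr} T. A. Springer, \emph{Sur les formes quadratiques d'indice z\'ero}, C. R. Acad. Sci. Paris 234 (1952).
\bibitem[Tho]{Tho} R. Thom, \emph{Quelques propri\'et\'es globales des vari\'et\'es diff\'erentiables}, Comment. Math. Helv. 28 (1954).
\bibitem[Wlo]{Wlo} J. W{\l}odarczyk, \emph{Resolution of singularities of analytic spaces}, Proceedings of the G\"okova Geometry-Topology Conference 2008.
\bibitem[Zhu]{Zhu} X. Zhu, \emph{Eigenvalue resolution of self-adjoint matrices}, arXiv:1504.07581.
\end{thebibliography}
\end{document}
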